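\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{Uniformly steep uncountable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Working in ZFC, we build a simple Artinian group of cardinality $\aleph_1$ and finite exponent in which every element is a product of exactly $20$ elements of any given uncountable subset.

For groups which are only required to be simple and torsion-free we obtain the number $8$ in ZFC, and $6$ from the continuum hypothesis. The best previous values were $10120$ and $36$. Both new values are optimal: the proper forcing axiom rules out $7$, and ZFC rules out $5$.
\end{abstract}

\maketitle

\section{Introduction}

We give groups which are generated, in a number of steps fixed in advance, by each of their large subsets. For a subset $Y$ of a group, let $Y^n$ be the set of products of exactly $n$ elements of $Y$, and let $Y^{[n]}$ be the set of products of at most $n$ elements of $Y\cup Y^{-1}$. Our first result is a theorem of ZFC.

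\begin{theorem}\label{main}
There is a simple group $G$ with the following properties:
\begin{enumerate}
\item $|G|=\aleph_1$;
\item $Y^{20}=G$ for every uncountable $Y\subseteq G$;
\item all non-cyclic subgroups of $G$ are simple;
\item all non-cyclic subgroups and all maximal cyclic subgroups are malnormal in $G$; and
\item whichever of the following is prescribed:
\begin{enumerate}[(a)]
\item $G$ is Artinian and has exponent $M$, where $M$ is any sufficiently large odd integer;
\item $G$ is torsion-free and has no infinite strictly descending chain of non-cyclic subgroups.
\end{enumerate}
\end{enumerate}
\end{theorem}

Corson, Olshanskii and Varghese \cite[Theorem 1]{COV} proved this with (2) replaced by $Y^{[n_Y]}=G$, where $n_Y$ depends on $Y$. Theorem \ref{main} keeps all of their conclusions, makes the bound uniform, and dispenses with inverses.

An infinite group $G$ is \emph{$n$-Shelah} if $Y^n=G$ for every $Y\subseteq G$ with $|Y|=|G|$. Such a group is $(n+1)$-Shelah, and it is \emph{J\'onsson}, meaning that it has no proper subgroup of cardinality $|G|$. If we give up control of the subgroups, we can find the least possible $n$.

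\begin{theorem}\label{upper}
Let $\lambda$ be an infinite regular cardinal. There is a simple torsion-free $8$-Shelah group of cardinality $\lambda^+$. If $2^\lambda=\lambda^+$ then there is one which is $6$-Shelah.
\end{theorem}

\begin{theorem}\label{lower}
Let $G$ be an infinite group.
\begin{enumerate}[(a)]
\item If $|G|$ is regular or a strong limit, then $Y^{[5]}\neq G$ for some $Y\subseteq G$ with $|Y|=|G|$.
\item Assume the proper forcing axiom PFA. If $G$ is simple, torsion-free and of cardinality $\aleph_1$, then $G$ is not $7$-Shelah.
\end{enumerate}
\end{theorem}

So, granted the consistency of PFA, $8$ is the least $n$ for which ZFC proves that a simple torsion-free $n$-Shelah group of cardinality $\aleph_1$ exists. Under the generalized continuum hypothesis, an infinite $n$-Shelah group exists if and only if $n\geq 6$.

Shelah \cite{Sh} obtained a $6640$-Shelah group of cardinality $\lambda^+$ from $2^\lambda=\lambda^+$, and Banakh \cite{Ban} lowered the constant to $36$ under the same hypothesis. Po\'or and Rinot \cite{PR} found the first examples in ZFC. Theirs are $10120$-Shelah and have cardinality $\lambda^+$ for any regular $\lambda$. (Under additional hypotheses these papers also reach cardinals which we do not treat.) In the other direction, Cornulier showed that there is no infinite $3$-Shelah group, and Banakh asked about $4$ \cite[Theorem 9.1 and Question 9.2]{Ban}. Theorem \ref{lower} answers this question at all cardinals other than the singular ones which are not strong limits.

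Amalgamating along chains of malnormal subgroups is Shelah's idea. Steering this process by a subadditive function and a strong coloring is due to Po\'or and Rinot. Our relators of type I are shorter versions of relators in \cite{Ban}. The main new ingredients are a discharging argument which handles relators having only six syllables, and the use of idle steps to make parameters generic. For Theorem \ref{main} we add relations in the style of Olshanskii \cite{Ol}, following the iteration of Delzant--Gromov \cite{DG} and Coulon \cite{C14,C16}; see also \cite{CFH} for the torsion-free case.

We do not know whether $20$ can be replaced by $8$ in Theorem \ref{main}. Nor do we know the best ZFC constant at $\aleph_1$ when $Y^{[n]}$ is used in place of $Y^n$; by the above it is $6$, $7$ or $8$.

\section{Proof of the Main Theorems}

We begin with the lower bounds and then turn to the constructions. A subgroup $H\leq G$ is \emph{malnormal} if $H\cap xHx^{-1}=\{1\}$ for all $x\in G\setminus H$. In particular no such $x$ commutes with a nontrivial element of $H$. Malnormality is transitive, and a directed union of malnormal subgroups is malnormal.

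\begin{lemma}\label{mal}
Let $H$ be malnormal in $G$, let $x\in G\setminus H$, and let $u,v,u',v'\in H$.
\begin{enumerate}[(a)]
\item If $uxv=u'xv'$ then $u=u'$ and $v=v'$.
\item If $x^\varepsilon ux^{\varepsilon'}v=1$ with $\varepsilon,\varepsilon'\in\{\pm1\}$, then $u=v$. If moreover $\varepsilon=\varepsilon'$ then $x^\varepsilon u$ is an involution. Thus $x^{-1}\notin HxH$ when $G$ has no involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a), and part (b) for $\varepsilon\neq\varepsilon'$, are immediate from the definition. If $\varepsilon=\varepsilon'$ then $(x^\varepsilon u)^2=v^{-1}u$ lies in $H$ and commutes with $x^\varepsilon u\notin H$, so it is trivial.
\end{proof}

\begin{lemma}\label{jonsson}
Let $G$ be a J\'onsson group of regular uncountable cardinality $\kappa$. Then $G/Z(G)$ is simple and has cardinality $\kappa$. If $G$ is simple, then each subset of size less than $\kappa$ lies in a malnormal subgroup of size less than $\kappa$.
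\end{lemma}

\begin{proof}
An abelian group of size $\kappa$ contains a direct sum of $\kappa$ nontrivial cyclic groups, so $G$ is not abelian and $|Z(G)|<\kappa$. An element of a proper normal subgroup has fewer than $\kappa$ conjugates. Its centralizer therefore has size $\kappa$, and so it is central. If $G$ is simple, then for $u,v\neq1$ fewer than $\kappa$ elements conjugate $u$ to $v$. Close the given subset, in $\omega$ steps, under the group operations and under adding all such conjugators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} (a)]
Put $\kappa=|G|$. Suppose first that $\kappa$ is a singular strong limit of cofinality $\theta$. Fix $S\subseteq G$ of size $\theta^+$, and color each five-element set $F\subseteq G$ by the finite set $F^{[5]}\cap S$. The canonization lemma (see \cite{EHMR}) gives a set $Y=\bigsqcup_{i<\theta}Y_i$ of size $\kappa$ on which the color of $F$ depends only on the numbers $|F\cap Y_i|$. Then $|Y^{[5]}\cap S|\leq\theta$. For $\kappa=\aleph_0$, where the result is due to Protasov (see \cite{COV}), argue in the same way with Ramsey's theorem and $|S|=11^5+1$.

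Now let $\kappa$ be regular and uncountable, and suppose the assertion fails. Then $G$ is J\'onsson, and on passing to $G/Z(G)$ we may assume that it is simple. Fix $g\neq1$. By Lemma \ref{jonsson} there are an increasing chain $\{H_\alpha\}_{\alpha<\kappa}$ of malnormal subgroups of size less than $\kappa$, with $g\in H_0$, and elements $y_\alpha\in H_{\alpha+1}\setminus H_\alpha$. Consider the relations
\begin{equation}\label{top}
y_\alpha^{\varepsilon_1}u_1\cdots y_\alpha^{\varepsilon_k}u_k=1\qquad(u_i\in H_\alpha,\ \varepsilon_i=\pm1)
\end{equation}
in which $3\leq k\leq5$ and at most $5-k$ of the $u_i$ lie outside $\{1,g^{-1}\}$. There are only finitely many. This is clear for $k\geq4$, and for $k=3$ the signs and any one $u_i$ determine the other two by Lemma \ref{mal} (a). Let $F_\alpha$ be the finite set of all $u_i$ which occur. By the $\Delta$-system lemma there are $\beta<\kappa$ and an unbounded $I\subseteq\kappa\setminus\beta$ such that $F_\alpha\cap H_{\alpha'+1}\subseteq H_\beta$ whenever $\alpha'<\alpha$ are in $I$. Put $Y=\{y_\alpha\mid\alpha\in I\}$.

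Suppose $g\in Y^{[5]}$. Let $w$ be a shortest word in $Y^{\pm1}$ representing $g$, and let $y_\alpha$ be its letter of largest index. A cyclic permutation of $wg^{-1}$ gives a relation of the form (\ref{top}). Here $u_k=w''g^{-1}w'$, where $w'$ precedes the first occurrence of $y_\alpha^{\pm1}$ in $w$ and $w''$ follows the last. Clearly $k\neq1$. If $k=2$ then $u_1=u_2$ by Lemma \ref{mal} (b), and $g=w'u_1^{-1}w''$ is a shorter expression. So $k\geq3$, and each $u_i$ lies in $F_\alpha$ and hence in $H_\beta$.

Each $u_i$ involves at most two letters from $Y^{\pm1}$. If it involves any, then since $u_i\in H_\beta$ it involves two with the same index. Lemma \ref{mal} (b) now gives $u_i=1$ for $i<k$ and $u_k=g^{\pm1}$. Thus $g$ is a power of $y_\alpha$, contrary to the malnormality of $H_\alpha$.
\end{proof}

The next lemma is an instance of Todor\v{c}evi\'c's method of side conditions \cite{T89}.

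\begin{lemma}\label{pfa}
Assume PFA. Let $\mathcal E$ be a family of finite subsets of $\omega_1$, each with at least two elements. Suppose that for every nonempty finite $F\subseteq\omega_1$ only finitely many $\alpha<\max F$ satisfy $F\cup\{\alpha\}\in\mathcal E$. Then some uncountable subset of $\omega_1$ includes no member of $\mathcal E$.
\end{lemma}

\begin{proof}
A condition $p$ consists of a finite $F_p\subseteq\omega_1$ which includes no member of $\mathcal E$, and a finite $\in$-chain $\mathcal N_p$ of countable elementary submodels of $H(\omega_2)$ which separates the points of $F_p$. Conditions are extended by enlarging both parts. Let $\mathfrak M$ be a countable elementary submodel of a large $H(\theta)$ containing $\mathcal E$ and this poset, and put $\mathfrak N=\mathfrak M\cap H(\omega_2)$. We show that any $q$ with $\mathfrak N\in\mathcal N_q$ is $\mathfrak M$-generic.

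Let $\mathcal D\in\mathfrak M$ be dense and open. We may assume that $q\in\mathcal D$. Put $k=|F_q\setminus\mathfrak M|$. Let $\mathcal T_k\in\mathfrak N$ be the set of increasing $k$-tuples $t$ above $F_q\cap\mathfrak M$ such that some $q'\in\mathcal D$ extends $q\cap\mathfrak M$ and has $F_{q'}=(F_q\cap\mathfrak M)\cup t$. For $j<k$ let $\mathcal T_j$ consist of the $j$-tuples having uncountably many extensions in $\mathcal T_{j+1}$. By downward induction, the first $j$ elements of $F_q\setminus\mathfrak M$ form a member of $\mathcal T_j$, because some model in $\mathcal N_q$ contains them and $\mathcal T_k$ but not the next element.

We can therefore choose $\alpha_1,\dots,\alpha_k\in\mathfrak M$ successively, with $(\alpha_1,\dots,\alpha_j)\in\mathcal T_j$, so that $F\cup\{\alpha_j\}\notin\mathcal E$ for every $F\subseteq F_q\cup\{\alpha_1,\dots,\alpha_{j-1}\}$ with $F\not\subseteq\mathfrak M$. This excludes only finitely many values at each step. Take a witness $q'\in\mathcal D\cap\mathfrak M$ for this tuple. Then $q\cup q'$ is a condition, as required.

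Hence the poset is proper. The generic condition $(\{\mathfrak M\cap\omega_1\},\{\mathfrak N\})$ forces the union of the sets $F_p$ to be uncountable. Apply PFA below this condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} (b)]
We may assume that $G$ is J\'onsson, and choose $H_\alpha$ and $y_\alpha$ as in part (a). Let $\mathcal E$ consist of the sets $\{\alpha_1,\dots,\alpha_7\}$, repetitions allowed, with $y_{\alpha_1}\cdots y_{\alpha_7}=1$. It has no singletons. We show that, once the pattern of such a relation is fixed, any letter $a$ other than the letter $x=y_\gamma$ of largest index is determined by the remaining letters. Lemma \ref{pfa} then gives an uncountable $Y$ with $1\notin Y^7$.

Write the relation cyclically as $xu_1\cdots xu_k=1$. We have $k\geq3$ by Lemma \ref{mal} (b). As $x^k\notin H_\gamma$, at least two of the words $u_i$ are nonempty, so each has length at most $3$. If $a$ occurs in three of them, then the relation is $(xa)^3b=1$ or $(ax)^3b=1$ for some letter $b$. Then $b$ commutes with $xa$ or with $ax$, which contradicts the malnormality of $H_\gamma$ whether or not $b=x$.

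If $a$ occurs in just one $u_i$, the value of $u_i$ is determined by the other letters. If it occurs in two, the relation reads $u_ivu_jw=1$, where $v$ and $w$ begin and end with $x$. Were $v\in H_\gamma$, then also $w\in H_\gamma$, and each would contain $x$ at least three times, giving at least eight letters. So $v\notin H_\gamma$, and again the value of $u_i$ is determined, by Lemma \ref{mal} (a). Two values $a\neq a'$ would therefore satisfy $a^j=(a')^j$ with $1\leq j\leq3$, or $aba=a'ba'$ for a third letter $b$. The first contradicts malnormality. The second contradicts Lemma \ref{mal}, applied to whichever of $a,a',b$ has the largest index.
\end{proof}

The constructions rest on two embedding lemmas, which are proved in Section \ref{embedding}. In both, $K$ and $L$ are groups without involutions, $H=K\cap L$ is a proper malnormal subgroup of each, and $A=L*_HK$. Double cosets are those of $H$ unless stated otherwise. A \emph{join} of $L$ and $K$ is a quotient $P$ of $A$ such that

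\begin{enumerate}
\item[(J1)] no nontrivial element of $A$ of length at most $4$ becomes trivial in $P$; and
\item[(J2)] if $z\in P$ conjugates one nontrivial element of $K\cup L$ to another, then some preimage of $z$ does the same in $A$.
\end{enumerate}

\noindent The join is \emph{free} if (J1) holds with $8$ in place of $4$. A nontrivial element of $A$ fixes at most one edge of the Bass--Serre tree. So (J2) implies that $K$ and $L$ are malnormal in $P$, and that an element of $L$ which is conjugate in $P$ into $K$ is conjugate into $H$.

We use three types of relators. The letters $x,x_i$ denote elements of $L\setminus H$, and $a,a_i$ denote elements of $K\setminus H$.

\begin{enumerate}[(I)]
\item $r=xa_1xa_2xa_3$, where $a_i\in K_i\setminus K_{i-1}$ for some malnormal subgroups $H=K_0\leq K_1\leq K_2\leq K_3=K$ of $K$.
\item $r=x(aq_1)x(aq_2)x(aq_3)$, where $q_i\in H$, the elements $x$ and $x^{-1}q_i^{-1}q_jx$ ($i\neq j$) lie in seven distinct double cosets, and so do the elements $a$ and $aq_iq_j^{-1}a^{-1}$ ($i\neq j$).
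\item $r=x_1a_1x_2a_2x_3a_3x_4a_4$, where the elements $x_i^{\pm1}$ lie in eight distinct double cosets, and so do the elements $a_i^{\pm1}$.
\end{enumerate}

\begin{lemma}\label{join}
If $r$ is of type I, II or III, then $Q=A/\langle\langle r\rangle\rangle$ is a join. Every element of prime order in $Q$ is conjugate into $K$ or $L$.
\end{lemma}

\begin{lemma}\label{monster}
The following holds for every sufficiently large odd $M$. Let $K$ and $L$ be countable and satisfy the law $x^M=1$ (respectively, be torsion-free). Let $Q$ be either $A$, or $A/\langle\langle r\rangle\rangle$ with $r$ of type III. Then $Q$ has a quotient $P$ such that
\begin{enumerate}[(a)]
\item $P$ is a join, which is free if $Q=A$;
\item $P$ satisfies the law $x^M=1$ (respectively, is torsion-free); and
\item each proper subgroup of $P$ is cyclic or is conjugate into $K$ or $L$.
\end{enumerate}
\end{lemma}

We also need two functions constructed by Todor\v{c}evi\'c.

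\begin{lemma}[{\cite{T87} and \cite[Lemmas 9.1.1, 9.1.2]{T07}}]\label{tod}
Let $\lambda$ be an infinite regular cardinal and $\kappa=\lambda^+$. There is a function $J:[\kappa]^2\to\kappa$ which takes every value on the pairs from any set of size $\kappa$. There is a function $e:[\kappa]^2\to\lambda$ such that $|\{\alpha<\gamma\mid e(\alpha,\gamma)\leq i\}|<\lambda$ for all $\gamma<\kappa$ and $i<\lambda$, and such that for $\alpha<\beta<\gamma$
$$e(\alpha,\gamma)\leq\max\{e(\alpha,\beta),e(\beta,\gamma)\},\qquad e(\alpha,\beta)\leq\max\{e(\alpha,\gamma),e(\beta,\gamma)\}.$$
\end{lemma}

All of our groups are built on one plan. Fix an infinite regular $\lambda$ and put $\kappa=\lambda^+$. The group $G$ is the union of a continuous chain $\{G_\gamma\}_{\gamma<\kappa}$ with $G_0=\{1\}$ and $|G_\gamma|\leq\lambda$. Elements of $G_{\gamma+1}\setminus G_\gamma$ have \emph{level} $\gamma$.

Given $G_\gamma$, we specify a continuous well-ordered chain $\{H_t\}$ of malnormal subgroups of $G_\gamma$, with $H_0=\{1\}$ and union $G_\gamma$. Let $L_0=\langle c_\gamma\rangle$ be cyclic, of order $M$ for Theorem \ref{main} (5) (a) and infinite otherwise. Let $L_{t+1}$ be a join of $L_t$ and $H_{t+1}$ over $H_t$, or $L_{t+1}=L_t$ if $H_{t+1}=H_t$. Take unions at limits, and put $G_{\gamma+1}=\bigcup_tL_t$. The new elements are taken from the set $\{\gamma\}\times\lambda$. This is possible because the chain $\{H_t\}$ grows at most $\lambda$ times. Thus $G$ is a subset of $\Omega=\{1\}\cup(\kappa\times\lambda)$.

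By induction $L_t=\langle H_t,c_\gamma\rangle$, $L_t\cap G_\gamma=H_t$, and $H_t$ and all earlier $L_s$ are malnormal in $L_t$. It follows that $G_\gamma$ and each $L_t$ are malnormal in $G_{\gamma+1}$, and so in $G$.

\begin{lemma}\label{persist}
In this situation:
\begin{enumerate}[(a)]
\item if $u,v\in L_t\setminus H_t$ and $v=huh'$ with $h,h'\in G_\gamma$, then $h,h'\in H_t$;
\item an element of $L_t$ which is conjugate in $G$ into $G_\gamma$ is conjugate into $H_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the first member of the chain containing both $h$ and $h'$ is $H_{s+1}$ for some $s\geq t$. If one of $h,h'$ were in $H_s$, the other would be in $L_s\cap G_\gamma=H_s$. So $huh'v^{-1}$ has length $4$ in $L_s*_{H_s}H_{s+1}$, contrary to (J1).

(b) Otherwise the first member containing a conjugate of the element is $H_{s+1}$ for some $s\geq t$. The conjugator lies in the join $L_{s+1}$ by malnormality. So the element is conjugate into $H_s$, a contradiction.
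\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Each join will be either the amalgamated product itself or one of the groups of Lemma \ref{join}, so $G$ will be torsion-free. Its center is trivial, since $G_1$ is a proper nontrivial malnormal subgroup. Once $G$ is known to be $8$-Shelah, it is therefore simple by Lemma \ref{jonsson}.

\smallskip
\emph{The construction from $2^\lambda=\lambda^+$.} List the subsets of $\Omega$ of size $\lambda$ as $\{B_\nu\}_{\nu<\kappa}$. Call a subgroup \emph{small} if it is malnormal, is generated by fewer than $\lambda$ elements, and meets fewer than $\lambda$ levels. The union of a chain of fewer than $\lambda$ small subgroups is small. We arrange inductively that each subset of $G_\gamma$ of size less than $\lambda$ lies in a small subgroup of $G_\gamma$. By the previous sentence this persists at limits $\gamma$. It persists at successors because the chains will have length $\lambda$ and the $H_t$, hence the $L_t$, will be small.

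A \emph{task} at stage $\gamma$ is a triple $(x,\nu,g)$ with $x\in\{\gamma\}\times\lambda$, $\nu<\gamma$ and $g\in G_\gamma$, such that $B_\nu\subseteq G_\gamma$ and $B_\nu$ meets $\lambda$ levels. Assign tasks to the steps $t<\lambda$ so that each occurs cofinally often, and enumerate $G_\gamma$ along these steps. At a step $t$ with task $(x,\nu,g)$ put $K_0=H_t$. For $i=1,2,3$ choose $a_i\in B_\nu\setminus K_{i-1}$ and a small $K_i\leq G_\gamma$ containing $K_{i-1}$, $a_i$ and the $t$-th element of $G_\gamma$. Put $H_{t+1}=K_3$. If $x\in L_t$ and $g\in H_t$, impose the type I relator $xa_1xa_2x(a_3g^{-1})$. Otherwise impose nothing. (If there are no tasks, use any chain of small subgroups and impose nothing.)

Let $Y\subseteq G$ have size $\kappa$ and let $g\in G$. Some $B_\nu\subseteq Y$ meets $\lambda$ levels, and $(x,\nu,g)$ is a task for any $x\in Y$ of high enough level. Hence $g=xa_1xa_2xa_3\in Y^6$.

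\smallskip
\emph{The construction in ZFC.} Take $J$ and $e$ from Lemma \ref{tod}. The steps $t$ now range over $\lambda\times\kappa$, ordered lexicographically. For $\alpha<\gamma$ put
$$\tau(\alpha,\gamma)=(e(\alpha,\gamma),\alpha),\qquad D_t(\gamma)=\{\alpha<\gamma\mid\tau(\alpha,\gamma)<t\}.$$
If $\alpha<\beta<\gamma$, then $\tau(\alpha,\beta)$ and $\tau(\alpha,\gamma)$ are either equal or both less than $\tau(\beta,\gamma)$. Therefore
\begin{equation}\label{cohere}
D_t(\beta)=D_t(\gamma)\cap\beta\quad\text{whenever }\beta\in D_t(\gamma).
\end{equation}
Write $G[F]=\langle c_\alpha\mid\alpha\in F\rangle$, and use the chain $H^\gamma_t=G[D_t(\gamma)]$ at stage $\gamma$. Then $L^\gamma_t=G[D_t(\gamma)\cup\{\gamma\}]$. By (\ref{cohere}), $H^\gamma_t$ is trivial or is the increasing union of the groups $L^\beta_t$ with $\beta\in D_t(\gamma)$, so it is indeed malnormal. Also, since $L^\beta_t\cap G_\beta=H^\beta_t$, if an element of $H_t^\gamma$ has level $\beta$ then $\beta\in D_t(\gamma)$ and the element lies in $L^\beta_t$.

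The chain grows exactly at the steps $t=\tau(\alpha,\gamma)$, and $t$ determines $\alpha$. Regard each value of $J$ as either the word ``idle'' or a tuple $(\xi,b_1,b_2,b_3,g)\in\lambda\times\Omega^4$. Suppose that $J(\alpha,\gamma)$ is such a tuple, and put $x=(\gamma,\xi)$ and $a=(\alpha,\xi)$. If
\begin{equation}\label{eight}
xa\cdot xab_1\cdot xab_2g^{-1}
\end{equation}
is a relator of type II for the step $t=\tau(\alpha,\gamma)$, with $(q_1,q_2,q_3)=(1,b_1,b_2g^{-1})$, then we impose it. In every other case we take a free join. (The entry $b_3$ is for later use.)

We record the following fact, in which $t=\tau(\alpha,\gamma)$.
\begin{equation}\label{down}
\text{If }u,v\in L^\alpha_t\setminus G_\alpha\text{ and }v=huh'\text{ with }h,h'\in H^\gamma_t\text{, then }h,h'\in G_\alpha.
\end{equation}
If not, let $\beta\geq\alpha$ be the larger of the levels of $h$ and $h'$. Then $\beta\in D_t(\gamma)$, so $\beta>\alpha$ and both elements have level $\beta$. By (\ref{cohere}) for $t$ and $t+1$ we get $\tau(\alpha,\beta)=t$. Thus $h,h'\in L^\beta_t\setminus H^\beta_t$ and $u,v\in H^\beta_{t+1}\setminus H^\beta_t$, contrary to (J1).

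Now let $Y\subseteq G$ have size $\kappa$ and let $g\in G$. We shrink $Y$ several times, keeping its size, and we apply $e$ and $J$ to elements by way of their levels. First arrange that the elements of $Y$ have distinct levels, above that of $g$, and the same second coordinate $\xi$. Given a finite set $B$ lying below all these levels, we can also arrange that
\begin{enumerate}
\item[$(*)$] for some $i<\lambda$, each $z\in Y$ of level $\gamma$ has $B\cup\{z\}\subseteq L^\gamma_{(i,0)}$, and $e>i$ on all pairs from $Y$.
\end{enumerate}
The first clause comes from the pigeonhole principle. The second comes from the free set theorem (see \cite{EHMR}), applied to $\gamma\mapsto\{\alpha<\gamma\mid e(\alpha,\gamma)\leq i\}$.

Arrange $(*)$ for $B=\{g\}$. Some $b_1\in Y$ forms an idle pair with $\kappa$ higher elements of $Y$, since otherwise we could recursively choose $\kappa$ elements containing no idle pair. Keep only these higher elements. Repeat with $B=\{g,b_1\}$ to get $b_2$, and with $B=\{g,b_1,b_2\}$ to get $b_3$. Finally arrange $(*)$ for $B=\{g,b_1,b_2,b_3\}$.

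Let $z$ be a remaining element, of level $\gamma$. For each $j$ there is a step $s$ of stage $\gamma$ at which the join is free and
\begin{equation}\label{generic}
z\in L_s\setminus H_s,\qquad g,b_1,\dots,b_{j-1}\in H_s,\qquad b_j\in H_{s+1}\setminus H_s.
\end{equation}
Take $u,u'\in H_{s+1}\setminus H_s$. Freeness lets us compare normal forms in $L_s*_{H_s}H_{s+1}$, and we find that
\begin{equation}\label{new}
z^{\pm1}uz^{\pm1}\notin H_{s+1}L_sH_{s+1}.
\end{equation}
Similarly, if $z^{-\varepsilon}u'z^\varepsilon=hz^{-\varepsilon}uz^\varepsilon h'$ with $h,h'\in H_{s+1}$, then $h$, $h'$, $z^\varepsilon hz^{-\varepsilon}$ and $z^\varepsilon h'z^{-\varepsilon}$ all lie in $H_s$. Hence $h=h'=1$ and $u=u'$.

Apply this for $j=1$ to the elements $u=q_2^{\pm1}$. Apply it for $j=2$ to $u=q_3^{\pm1},(q_2^{-1}q_3)^{\pm1}$, and to $u=q_3^{\pm1},(q_2q_3^{-1})^{\pm1}$. The members of each list are distinct by Lemma \ref{mal}. By Lemma \ref{persist} (a) we conclude that $z$ and the six elements $z^{-1}q_k^{-1}q_lz$ have level $\gamma$ and lie in seven distinct double cosets of $G_\gamma$. The same holds for $z$ and the six elements $zq_kq_l^{-1}z^{-1}$.

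Choose remaining elements $a$ and $x$, of levels $\alpha<\gamma$, with $J(\alpha,\gamma)=(\xi,b_1,b_2,b_3,g)$. At the step $t=\tau(\alpha,\gamma)$ we have $B\cup\{x\}\subseteq L^\gamma_t$ and $B\cup\{a\}\subseteq L^\alpha_t$ by $(*)$. The last paragraph and (\ref{down}) show that (\ref{eight}) is of type II at this step. So it was imposed, and $g=xaxab_1xab_2$ is a product of eight elements of the original set $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Run the ZFC construction with $\lambda=\aleph_0$, taking all joins from Lemma \ref{monster}. In place of (\ref{eight}), impose
$$x\cdot a\cdot(xb_1x)(ab_1a)(xb_2x)(ab_2a)(xb_3x)(ab_3ag^{-1})$$
whenever it is of type III with the displayed syllables. Then $|G|=\aleph_1$, and $G$ has exponent $M$ or is torsion-free, as prescribed.

Given $Y$ and $g$, shrink $Y$ as before. By (\ref{generic}), (\ref{new}) and Lemmas \ref{mal} (b) and \ref{persist} (a), the elements $z,zb_1z,zb_2z,zb_3z$ and their inverses have level $\gamma$ and lie in eight distinct double cosets of $G_\gamma$. By (\ref{down}) the relator is therefore imposed for some $a,x\in Y$. So $g\in Y^{20}$, which proves (2).

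Call the sets $F=D_t(\gamma)\cup\{\gamma\}$ \emph{closed}. They are finite, each $G[F]$ is malnormal, and every finite subset of $G$ lies in some $G[F]$. If $|F|>1$, then $G[F]$ is a join of groups $L=G[F']$ and $K=G[F'']$ with $F'$ and $F''$ smaller closed sets. By Lemma \ref{monster} (c) and induction, every non-cyclic subgroup of $G[F]$ is conjugate to $G[F_0]$ for a closed $F_0$.

Such a join is simple. Indeed, a proper normal subgroup $N\neq\{1\}$ is not conjugate into $K$ or $L$, by malnormality. So $N$ is cyclic and is centralized by no nontrivial element of $L$. Then $\langle c_\gamma\rangle$ embeds in $\operatorname{Aut}(N)$, which is too small.

Let $S\leq G$ be non-cyclic. If $S$ were locally cyclic, malnormality would put it inside some $G[F]$, so it would be finitely generated and hence cyclic. Thus $S$ is the directed union of its finitely generated non-cyclic subgroups. These are conjugates of groups $G[F]$, so $S$ is simple and malnormal. This gives (3), the simplicity of $G$, and the first half of (4).

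Let $C$ be a maximal cyclic subgroup and suppose $1\neq u\in C\cap zCz^{-1}$. By (3) the centralizer of $u$ is cyclic, so it equals both $C$ and $zCz^{-1}$. Then $C$ is normal in $\langle C,z\rangle$, which must be cyclic by (3). Hence $z\in C$, and (4) holds.

For the chain condition (compare \cite{CS}) we first claim that if $F$ is closed and $c_\alpha$ is conjugate into $G[F]=L^\gamma_t$, then $\alpha\in F$. By Lemma \ref{persist} (b), applied to $L^\alpha_0$, the element $c_\alpha$ is not conjugate into $G_\alpha$. So $\alpha\leq\gamma$. If $\alpha<\gamma$, the same lemma conjugates $c_\alpha$ into $H^\gamma_t=L^\beta_t$, where $\beta=\max D_t(\gamma)$. The claim follows by induction on $\gamma$.

By the claim and malnormality, $c_\alpha\in zG[F]z^{-1}$ implies $z\in G[F]$. For a non-cyclic $S$, let $I(S)$ be the set of $\alpha$ such that $c_\alpha$ is conjugate into $S$. Some conjugate of $S$ contains a generator $c_\alpha$. If $S$ itself does, then $S$ is a directed union of groups $G[F]$ with $F$ closed, the set $I(S)$ is the directed union of these $F$, and $S=G[I(S)]$. Consequently $I(S')\subsetneq I(S)$ whenever $S'$ is a proper non-cyclic subgroup of $S$.

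Suppose that $S_0>S_1>\cdots$ are non-cyclic, and pick $\alpha_n\in I(S_n)\setminus I(S_{n+1})$. On passing to a subsequence, the $\alpha_n$ increase. Some closed set $D_t(\gamma)\cup\{\gamma\}$ contains $\alpha_{n+1}$ and $\alpha_{n+2}$ but not $\alpha_n$. By (\ref{cohere}),
$$\tau(\alpha_{n+1},\alpha_{n+2})<t\leq\tau(\alpha_n,\alpha_{n+1}).$$
This is an infinite descent in a well-order, which is absurd. In case (a) the cyclic subgroups are finite, so $G$ is Artinian. This proves (5).
\end{proof}

\section{Proof of the Embedding Lemmas}\label{embedding}

\begin{proof}[Proof of Lemma \ref{join}]
We use pictures, which are dual to the diagrams of \cite[V.11]{LS}; compare \cite{BP}. Build a classifying space $Z$ for $A$ by joining classifying spaces of $L$ and $K$ along $Z_H\times[0,1]$, where $Z_H$ classifies $H$. Obtain $Z'$ by attaching a $2$-cell along $r$. A map from a surface to $Z'$, in general position with respect to the center of this cell and to $Z_H\times\{1/2\}$, gives a picture.

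The picture has \emph{discs}, whose \emph{corners} are labeled in order by the syllables of $r$ or of $r^{-1}$. It has \emph{arcs}, which leave the discs between consecutive corners and are labeled by elements of $H$. We ignore closed curves. Each arc has a $K$-region on one side and an $L$-region on the other. The \emph{label} of a region is the product of the corner and arc labels around it. Two discs of opposite orientation \emph{cancel} if an arc labeled $1$ joins them at the same position of $r$. Such a pair can be removed by a homotopy, so we assume that there is none.

Consider a connected picture on the sphere. Give a region with $d$ corners the charge $3-d$. By Euler's formula the total charge is
\begin{equation}\label{euler}
6+\sum_{\text{discs}}(n/2-3)\geq6,
\end{equation}
where $n$ is the number of corners of the disc. Call a region \emph{regular} if its label is trivial. A regular region has $d\geq2$, and we call it a \emph{bigon} if $d=2$. Each bigon will send its charge across its arcs; an arc used for this is \emph{charged}. We shall check that
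\begin{enumerate}
\item[$(**)$] every region receives at most $d/2$, and every regular region ends with charge at most $0$.
\end{enumerate}

\emph{Type III.} By Lemma \ref{mal} (a), the two discs at a bigon would cancel. So there are no bigons and $(**)$ holds.

\emph{Type I.} The elements $a_i^{\pm1}$ lie in six distinct double cosets, so likewise there are no $K$-bigons. By Lemma \ref{mal}, an $L$-bigon has corners $x$ and $x^{-1}$ and both arcs labeled $1$. Its corners are at different positions of $r$. It sends $1/2$ across each arc. The label of the receiving $K$-region reads $a_i^\varepsilon a_j^{-\varepsilon}$ there, with $i\neq j$. We must show that a regular $K$-region has at most $2(d-3)$ charged arcs. This is trivial for $d\geq6$. It holds for $d=5$ because the exponent changes sign at each charged arc.

If $d=3$ and an arc is charged, then $a_i^\varepsilon a_j^{-\varepsilon}\in Ha_k^{\pm1}H$. The largest index must occur twice, so $k=\max\{i,j\}$. Lemma \ref{mal}, applied to $K_{k-1}$, then puts $a_{\min\{i,j\}}$ in $H$, which is false.

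If $d=4$ and three arcs are charged, then $a_i^\varepsilon a_j^{-\varepsilon}a_k^\varepsilon a_l^{-\varepsilon}\in H$ with $i\neq j$, $j\neq k$ and $k\neq l$. The largest index occurs exactly twice. By Lemma \ref{mal} (b) it occurs with opposite exponents, so it is $i=l$. The malnormality of $K_{i-1}$ gives $a_j=a_k$, which is false.

\emph{Type II.} Call an end of an arc \emph{marked} if it lies between a syllable $aq_i$ and the next syllable $x$ of $r$, or at the mirror image of such a position. Every corner is adjacent to exactly one marked end.

An $L$-bigon is as in type I, and one of its arcs has both ends marked. It sends $1$ across this arc. The receiving region reads $aq_iq_j^{-1}a^{-1}$ there, with $i\neq j$. By Lemma \ref{mal}, a $K$-bigon has label $(aq_i)h(aq_j)^{-1}h'$ with $h=q_i^{-1}q_j$ and $h'=1$, and $i\neq j$ since its discs do not cancel. It sends $1$ across the arc labeled $h$, both of whose ends are marked. The receiving region reads $x^{-1}q_j^{-1}q_ix$ there. In both cases $i$ and $j$ record the positions in $r$ of the two corners.

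No corner is adjacent to two charged arcs, so a region receives at most $\lfloor d/2\rfloor$. This suffices for $d\geq5$. A regular region with $d=2$ receives nothing, by malnormality. One with $d=3$ receives nothing, by the double coset condition. Suppose that a regular $K$-region with $d=4$ receives $2$. Then
$$aq_iq_j^{-1}a^{-1}\cdot h\cdot aq_kq_l^{-1}a^{-1}\cdot h'=1.$$
The double coset condition gives $(k,l)=(j,i)$, and Lemma \ref{mal} (a) gives $h=h'=1$. So the discs joined by the arc labeled $h$ cancel, a contradiction. The argument for $L$-regions is the same. This proves $(**)$.

\smallskip
By $(**)$ any region ends with charge at most $3-d/2<3$. So (\ref{euler}) shows that \emph{a connected spherical picture containing a disc has at least three irregular regions}.

Now take a picture on a sphere, disc or annulus, with no arc meeting the boundary. If it contains a disc, take a component which is innermost as seen from one boundary circle (from any point, in the case of the sphere). All but at most two of the regions of this component are topological discs mapped into $Z$, and so are regular. This is impossible. Hence the map can be homotoped into $Z$ relative to the boundary. The case of the disc shows that $K$ and $L$ embed in $Q$. The annulus gives (J2), and the sphere gives $\pi_2(Z')=0$.

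If (J1) fails, then some cyclically reduced word of length $n\in\{2,4\}$ is trivial in $Q$. Close up a picture for it by an outer disc with $n$ corners. The result is connected, by the innermost component argument. Its total charge is at least $3+n/2$, by the formula in (\ref{euler}). Treat the at most $n$ regions meeting the outer disc as irregular, and move charge as before. Each of these regions has trivial label, so $d\geq2$. The two arcs next to its outer corner are not charged, so it ends with at most $(3-d)+(d-2)=1$. Thus $3+n/2\leq n$, which is false.

Finally, let $X$ be the $2$-complex with vertices $Q/L\sqcup Q/K$, edges $Q/H$, and one free orbit of $2$-cells attached along $r$. It is homotopy equivalent to the universal cover of $Z'$, so it is simply connected with $\pi_2(X)=0$, and therefore contractible. An element of prime order cannot act freely on $X$, so it fixes a vertex.
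\end{proof}

We prepare for Lemma \ref{monster}. Put $m=M$ in the case of exponent $M$, and $m=1$ in the torsion-free case. A constant is \emph{absolute} if it depends on nothing, in particular not on $m$. In a $\delta$-hyperbolic length space a \emph{segment} means a $(1,\delta)$-quasi-geodesic. We write $\|h\|$ for stable translation length. If $h$ is loxodromic, $E(h)$ is the stabilizer of its pair of fixed points at infinity. Its \emph{cylinder} is the $20\delta$-neighborhood of the union of the local $(1,\delta)$-quasi-geodesics joining these points. We use the standard facts of hyperbolic geometry collected in \cite{C14,C16}.

Let a group $\Gamma$ without involutions act isometrically on a $\delta$-hyperbolic length space $X$. The action is \emph{$(\delta,D,\epsilon)$-tame} if

\begin{enumerate}
\item[(T1)] $\|h\|\geq\epsilon$ for every element $h$ which is not elliptic;
\item[(T2)] whenever $d(p,q)\geq D$, the elements moving both $p$ and $q$ by at most $1000\delta$ generate a cyclic group, which is loxodromic or has order dividing $m$; and
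\item[(T3)] no nontrivial elliptic element commutes with a loxodromic element.
\end{enumerate}

\noindent A tame action is acylindrical by \cite[Proposition 5.31]{DGO}. So each $E(h)$ is virtually cyclic. By (T3) and the absence of involutions it is infinite cyclic, and distinct groups $E(h)$ meet trivially. Every subgroup is elliptic, cyclic or non-elementary \cite[Theorem 1.1]{Os}. There is also an absolute $C_0$ such that

\begin{enumerate}
\item[(T4)] for each $R$, the conclusion of (T2) holds for the set $U$ of elements moving by at most $R$ two given points at distance at least $D+C_0(R+\delta)$.
\end{enumerate}

\noindent Indeed, the elements of $U$ act on the middle of a segment joining the two points as translations, up to an error of a small multiple of $\delta$. So (T2) places in one cyclic group the elliptic elements of $U$, the commutators of elements of $U$, and the $U$-conjugates of these commutators. This suffices if all elements of $U$ are elliptic. Otherwise let $h\in U$ be loxodromic, let $u\in U$, and put $c=uhu^{-1}h^{-1}$. The elements $c$ and $hch^{-1}$ have the same order and translation length, so they generate the same subgroup of that cyclic group. Hence a nonzero power of $h$ commutes with $c$. This gives $c\in E(h)$ and then $u\in E(h)$.

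The following is the small cancellation theorem of Delzant and Gromov \cite{DG}, in the form given in \cite[Theorem A.3]{CSe}; see also \cite[Sections 3--6]{C14}, which includes (c).

\begin{lemma}\label{sc}
There are absolute constants $0<\delta_0,\Delta_0\leq1\leq\delta_1$ and $\rho\geq10^{20}\delta_1$ with the following property. Let $\Gamma$ act non-elementarily on a $\delta$-hyperbolic length space $X$, with $\delta\leq\delta_0$. Let $\mathcal R$ be a conjugation-invariant family of loxodromic cyclic subgroups $\langle r\rangle$, each normal in $E(r)$ and with $\|r\|\geq T_0:=10\pi\sinh\rho$. Suppose that the cylinders of distinct members \emph{overlap by at most $\Delta_0$}, that is, their $5\delta$-neighborhoods meet in a set of diameter at most $\Delta_0$. Let $N$ be the subgroup generated by $\mathcal R$. Let $(\dot X,\dot d)$ be obtained from $X$ by attaching a hyperbolic cone of radius $\rho$ along each of the cylinders. Then
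\begin{enumerate}[(a)]
\item $\bar X=\dot X/N$ is a $\delta_1$-hyperbolic length space, and the stabilizers in $\bar\Gamma=\Gamma/N$ of the images of the apices are the groups $E(r)/\langle r\rangle$;
\item if $p\in\dot X$ is \emph{remote}, that is, at distance at least $\rho/4$ from all apices, then each nontrivial element of $N$ moves $p$ by at least $\rho/5$; and
\item for $p,q\in X$ we have $\dot d(p,q)\leq d(p,q)$, and if $\dot d(p,q)<2\rho$ then $d(p,q)\leq\pi\sinh(\dot d(p,q)/2)$.
\end{enumerate}
\end{lemma}

Call $u\in\Gamma$ \emph{short} if it moves some remote point by at most $1000\delta_1$. Elliptic elements are short, as are elements moving a point of $X$ by at most $1$. The next lemma adapts the lifting arguments of \cite{C16}.

\begin{lemma}\label{step}
There are absolute constants $D_1$ and $R_1$ with the following property. In Lemma \ref{sc}, suppose that the action is $(\delta,1,\epsilon)$-tame and that each index $[E(r):\langle r\rangle]$ divides $m$. Suppose that $0<\ell\leq1$ and that $\|h\|\geq\ell$ for each loxodromic $h$ lying in no $E(r)$. Then
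\begin{enumerate}[(a)]
\item a nontrivial short element has nontrivial image in $\bar\Gamma$;
\item each elliptic subgroup of $\bar\Gamma$ fixes an apex or is the isomorphic image of an elliptic subgroup of $\Gamma$;
\item if $u,u'$ are short, $u$ lies in no $E(r)$, and $\bar z\bar u\bar z^{-1}=\bar u'$, then $zuz^{-1}=u'$ for some preimage $z$ of $\bar z$; and
\item the action of $\bar\Gamma$ on $\bar X$ is $(\delta_1,D_1,\ell/(2R_1))$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_0=2000\delta_1$ and $R_1=\pi\sinh(2d_0)$. Call a point of $\dot X$, and its image, \emph{deep} if it is farther than $d_0$ from $X$. Points which are not deep are remote. Suppose that $\bar u$ moves $\bar p$ by at most $d_0$.

If $p$ is remote, then by Lemma \ref{sc} (b) exactly one preimage $u$ moves $p$ by less than $\rho/10$, and $\dot d(p,up)=d(\bar p,\bar u\bar p)$. Call $u$ the \emph{lift at $p$}. By uniqueness, lifts at $p$ respect products whenever all three are defined. If $p$ is deep, then $\bar u$ fixes the apex of the cone containing $\bar p$, and the lift at $p$, if defined, lies in the corresponding $E(r)$. If $p$ is not deep, then by Lemma \ref{sc} (c) all lifts at $p$ move a point of $X$ within $d_0$ of $p$ by at most $R_1$, in the metric of $X$.

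This gives (a). It also gives (b), since an elliptic subgroup has an orbit of diameter at most $1000\delta_1$.

Suppose that $\bar u$ moves $\bar p$ and $\bar q$ by at most $1000\delta_1$, with $p$ remote. Then it moves each point of a segment between them by at most $d_0$. Lift this segment, starting at $p$, for as long as it stays remote. By continuity, the lift of $\bar u$ is the same element $u$ all along the lifted path. If $u$ lies in no $E(r)$, the path never becomes deep, so it continues to a preimage of $\bar q$. To get (c), conjugate $u'$ so that $\bar z=1$, and apply this to points witnessing that $u$ and $u'$ are short.

Two further consequences are needed. First, the image of a short element lying in no $E(r)$ fixes no apex. Second, a nontrivial $\bar u$ fixes at most one apex. Otherwise lift a segment between two fixed apices, starting at distance $\rho/2$ from the first; the lift of $\bar u$ would lie in two distinct groups $E(r)$.

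We prove (d). By (b), $\bar\Gamma$ has no involutions. For (T3), let $\bar h$ commute with an elliptic $\bar u\neq1$. If $\bar u$ fixes an apex then so does $\bar h$. Otherwise, by (b) and (c), some preimage of $\bar h$ commutes with a nontrivial elliptic element. In both cases $\bar h$ is elliptic.

For (T1), put $j=\lfloor R_1/\ell\rfloor+1$, and suppose that $\bar h$ is not elliptic and $\|\bar h\|<1/j$. Some point is moved by at most $1000\delta_1$ by each of $\bar h,\dots,\bar h^j$: take it in the cylinder of $\bar h$, or far out towards the fixed point if $\bar h$ is parabolic. This point is not deep, and the lifts there have the form $h,\dots,h^j$. The element $h$ is not elliptic and lies in no $E(r)$. So $j\ell\leq\|h^j\|\leq R_1$, a contradiction. Note that $1/j\geq\ell/(2R_1)$.

For (T2), put $D_1=2d_0+1+C_0(R_1+1)$. Let $\bar U$ be the set of elements moving two given points at distance at least $D_1$ by at most $1000\delta_1$. If a segment between them has a deep point, then $\bar U$ fixes an apex and we are done. Otherwise lift the segment. The set $U$ of lifts moves by at most $R_1$ two points of $X$ at distance at least $D_1-2d_0$. So $\langle U\rangle$ is cyclic by (T4). If it is finite or lies in some $E(r)$, its image has order dividing $m$. Otherwise take $1\neq u\in U$, which is short and loxodromic. Then $\bar u$ fixes no apex. If $\bar u$ were elliptic, (b) and (c) would make $u$ conjugate to an elliptic element. So $\bar u$ is loxodromic.
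\end{proof}

Fix an absolute $\mu_0\leq1/2$ with $\mu_0\delta_1\leq\delta_0$ and $\mu_0D_1\leq\Delta_0$.

\begin{lemma}\label{word}
For each $\epsilon>0$ there is $\mu(\epsilon)>0$, independent of $m$, with the following property. Let the action of $\Gamma$ on $X$ be $(\delta_1,D_1,\epsilon)$-tame. Let $S\cup\{s\}\subseteq\Gamma$ be a finite set of elements moving a point $o$ by at most $1$, where $\langle S\rangle$ is neither elliptic nor cyclic. Then some loxodromic $r\in s\langle S\rangle$ has $E(r)=\langle r\rangle$, and the conjugates of $\langle r\rangle$ satisfy the hypotheses of Lemma \ref{sc} after $X$ is rescaled by a factor in $[\mu(\epsilon),\mu_0]$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $\epsilon$. Put $B=10D_1$. The orbit $\langle S\rangle o$ has infinite diameter, so some $w\in\langle S\rangle$ has $B\leq d(o,wo)\leq B+1$. If an isometry $v$ is not loxodromic, then segments from $o$ to $vo$ and to $v^{-1}o$ fellow travel for half their length, up to a small multiple of $\delta_1$. Suppose that neither $w$ nor any $tw$ with $t\in S$ is loxodromic. As $d(w^{-1}o,w^{-1}t^{-1}o)\leq1$, the segments from $o$ to $wo$ and to $two$ then fellow travel for about $B/2$. So each $t\in S$ moves the point at distance $B/3$ along the first of them by at most $1000\delta_1$. By (T2) the group $\langle S\rangle$ is cyclic, a contradiction. Hence there is a loxodromic $f\in\langle S\rangle$ with $d(o,fo)\leq B+2$.

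By (T1), $o$ is at bounded distance from the cylinder $C$ of $f$. By (T4), distinct translates of $C$ can stay boundedly close only over a bounded length. Choose $t\in S\setminus E(f)$ and $t'\in\{s,st\}\setminus E(f)$. Fix an absolute integer $n\geq20T_0/\Delta_0$, and put
$$r=t'f^{k(n+1)}tf^{k(n+2)}t\cdots tf^{2kn},$$
where $k$ is large in terms of $\epsilon$. The bounds below do not depend on $k$.

Each factor $f^{k(n+i)}$ of the bi-infinite word $\cdots rrr\cdots$ gives a segment between two points of the orbit of $o$, which we call a \emph{side}. It runs along a translate of $C$, and its length is $k(n+i)\|f\|$ up to a bounded error. Consecutive sides run along distinct translates, so the Gromov products at the junctions are bounded. Hence $r$ is loxodromic, $\|r\|\geq kn^2\|f\|$, and the broken line formed by the sides is boundedly close to the cylinder of $r$.

Put $\Delta=20kn\|f\|$, and suppose that the cylinders of $r$ and $zrz^{-1}$ overlap by more than $\Delta$. Well inside the overlap, each junction of either broken line is boundedly close to a junction of the other. Otherwise a single side would run for a long way beside each of two consecutive sides, and their translates of $C$ would coincide. So two consecutive sides of one line match two consecutive sides of the other, along the same translates of $C$ and with the same lengths up to a bounded error. As $k$ is large, matching sides have the same index $i$. Thus some element of $\langle r\rangle z\langle r\rangle$ stabilizes two distinct translates of $C$, and so is trivial. Hence $z\in\langle r\rangle$.

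It follows that $E(r)=\langle r\rangle$ and that the cylinders of distinct conjugates overlap by at most $\Delta$. Since $\|r\|\geq n\Delta/20$, we may rescale by $\Delta_0/\Delta$. This factor is at most $\mu_0$ for large $k$, and is bounded below in terms of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{monster}]
We first find a tame action of $Q$ with absolute constants. If $Q=A$, let $X$ be the Bass--Serre tree. Otherwise let $X$ be the complex from the proof of Lemma \ref{join}, with each $2$-cell a regular hyperbolic octagon with angles $2\pi/3$. The link of the vertex $L$ has vertex set $L/H$ and an edge $\{lH,lx_iH\}$ for each $l\in L$ and $1\leq i\leq4$. By the definition of type III and Lemma \ref{mal} (a), it has no loops or multiple edges. The same holds for $K$. So in both cases $X$ is a complete CAT$(-1)$ space \cite[II.5]{BH}. An elliptic subgroup fixes a point, hence a vertex, and so is conjugate into $K$ or $L$. No element is parabolic \cite{Br}.

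There are absolute $\eta,l>0$ such that only the identity moves every point of a geodesic of length $l$ by at most $\eta$. Indeed, if the geodesic has a point farther than $\eta$ from the $1$-skeleton, the element preserves a $2$-cell. Otherwise the geodesic passes close to the midpoints of two distinct edges, and the element preserves both. It is then trivial because $H$ is malnormal in $Q$.

This gives (T1). It gives (T3) as well, since an elliptic element commuting with a loxodromic one fixes an unbounded convex set. For (T2), take $D$ so large that the elements in question act on a long middle portion of $[p,q]$ as translations, up to an error $\eta/10$. This is possible in a CAT$(-1)$ space. Their commutators are then trivial, and so are those among them which are elliptic. So the nontrivial ones translate a common axis, and the group they generate acts on it faithfully and discretely. It is therefore trivial or loxodromic cyclic.

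We now build epimorphisms $Q=\Gamma_0\to\Gamma_1\to\cdots$, and let $P$ be the direct limit. At each step we rescale the current space by a factor at most $1/2$ and apply Lemma \ref{step}. A base point is carried along by the $1$-Lipschitz maps $X\to\bar X$, so each element eventually moves the base point by at most $1$.

In the first step we take $\mathcal R$ empty. We rescale by an absolute factor so small that Lemma \ref{step} applies and all products of at most eight elements of $K\cup L$ move the base point by at most $1$. The result is $(\delta_1,D_1,\epsilon_0)$-tame with $\epsilon_0$ absolute.

By Lemma \ref{step} (a)--(c) and induction, each $\Gamma_i$ will be a join, free if $Q=A$. Each of its elliptic subgroups will be conjugate into $K$ or $L$, or cyclic of order dividing $m$. In particular $\Gamma_i$ is neither elliptic nor cyclic, so its action is non-elementary and the process can continue. The later steps are of two kinds, each applied to a $(\delta_1,D_1,\epsilon)$-tame action.

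In a \emph{generation step} we are given a finite $S\subseteq Q$ and an element $s\in Q$. If their images satisfy the hypotheses of Lemma \ref{word} at the base point, we kill the element $r$ given by that lemma, which puts $s$ in $\langle S\rangle$. If not, we rescale by $\mu_0$ and take $\mathcal R$ empty. The new action is $(\delta_1,D_1,\epsilon')$-tame, where $\epsilon'$ depends only on $\epsilon$.

In a \emph{power step}, $\mathcal R$ consists of the groups $\langle h^M\rangle$ with $h$ loxodromic, $E(h)=\langle h\rangle$ and $\|h\|\leq\delta_1$. Such an $h$ moves the $5\delta_1$-neighborhood of its cylinder by at most $1000\delta_1$. So by (T2) the overlaps are at most $D_1$. If $\mu_0M\epsilon\geq T_0$, we may rescale by $\mu_0$ and apply Lemma \ref{step} with $\ell=\mu_0\delta_1$. The new action is $(\delta_1,D_1,\epsilon_1)$-tame, where $\epsilon_1$ is absolute.

In the torsion-free case we use only generation steps. In the other case we alternate, beginning with a power step. The input to each power step then has $\epsilon\geq\epsilon_2$ for an absolute $\epsilon_2>0$, so any odd $M\geq T_0/(\mu_0\epsilon_2)$ will do. In both cases each pair $(S,s)$ is treated infinitely often.

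Conclusion (a) passes to the direct limit. In the torsion-free case every $\Gamma_i$ is torsion-free, since finite subgroups are elliptic. In the other case an element which moves the base point by at most $1$ is elliptic after the next power step, and so has order dividing $M$. This proves (b).

By the generation steps, each finitely generated proper subgroup of $P$ is cyclic or is conjugate into $K$ or $L$. Let $V$ be any proper subgroup. Suppose that some nontrivial $u\in V$ is conjugate into $K$ or $L$. By malnormality $u$ lies in at most one conjugate of $K$ and at most one of $L$, and each $\langle u,v\rangle$ with $v\in V$ lies in one of these. A group is not the union of two proper subgroups, so $V$ lies in one of them.

If there is no such $u$, then $V$ is locally cyclic. In exponent $M$ this makes $V$ cyclic. In the torsion-free case take $1\neq u\in V$, and a preimage $h\in\Gamma_i$ moving the base point by at most $1$. Then $h$ is loxodromic. None of its images lies in a group $E(r)$, since these groups are killed. By Lemma \ref{step} (c), the centralizer of $u$ in $P$ is the image of the cyclic group $E(h)$. It contains $V$, so $V$ is cyclic. This proves (c).
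\end{proof}

\end{document}
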